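\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\be}{\mathbf e}
\newcommand{\bg}{\mathbf g}
\newcommand{\bn}{\mathbf n}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bF}{\mathbf F}
\newcommand{\bN}{\mathbf N}
\newcommand{\bR}{\mathbf R}
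\newcommand{\jp}[1]{\langle #1\rangle}

\begin{document}
\title[Prandtl--Batchelor flows in three dimensions]{Prandtl--Batchelor flows in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Prandtl--Batchelor theory determines the inviscid limit of steady planar flows with closed streamlines. We construct flows of this type in three dimensions, with no continuous symmetry. The fluid is driven by a flat wall which slides in a fixed direction, with a doubly periodic speed close to a positive constant. For almost every direction and every small viscosity, we obtain an exact steady solution of the unforced Navier--Stokes equations with the no-slip condition. It has a quasi-periodic Prandtl layer whose amplitude does not depend on the viscosity, and its Prandtl expansion is valid to every order. The inviscid limit is the uniform stream whose speed is the root mean square of the wall speed over the torus. For rational directions the corresponding statement is false in general. The proof rests on a stability estimate, uniform in the viscosity, in which the poloidal and toroidal parts of the velocity carry different weights.
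\end{abstract}

\maketitle

\section{Introduction}

The steady Euler equations have a large supply of solutions, and a basic question about steady viscous flows is which of them appears when the viscosity tends to zero. In the plane there is a classical answer. Prandtl \cite{P} and Batchelor \cite{B} argued that the limiting vorticity is constant in any region filled by nested closed streamlines. The value of the constant is decided in the boundary layer, which has to close up after one revolution. For a circular wall, Batchelor \cite{B}, Wood \cite{W}, and Feynman and Lagerstrom \cite{FL} found that the outer speed is the root mean square of the wall speed. This is the Batchelor--Wood formula.

The planar theory is now rigorous in several geometries. Kim \cite{K} solved the periodic Prandtl equations on a disk for nearly constant wall speed, and Drivas, Iyer and Nguyen \cite{DIN} treated general simply connected domains. Fei, Gao, Lin and Tao constructed Navier--Stokes solutions with the predicted limit on a disk \cite{FGLT1} and on an annulus \cite{FGLT2}. Periodic channels were studied in \cite{FPZ,JT}, and the selection of the Euler flow in \cite{GXX}. These works depend on the stream function and on the closedness of the streamlines.

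Much less is known in three dimensions, where a recirculating streamline typically winds around a torus without closing. Batchelor \cite{B} extended his argument to axisymmetric flows, and Sandoval and Chernyshenko \cite{SC} to flows that vary slowly in one direction. These extensions give necessary conditions on a limit, and do not produce solutions. Without symmetry there are resonances, and Hegna and Bhattacharjee \cite{HB} predicted that in toroidal flows they generally lead to overlapping islands. The boundary layer is a second difficulty. The unsteady three-dimensional Prandtl equations are well posed for a class of monotone flows without secondary flow \cite{LWY1}, and linearly ill posed in Sobolev spaces around shear flows with a secondary flow \cite{LWY2}; see \cite{SWY} for the steady equations. Steady Prandtl expansions have been justified in the plane, for instance in \cite{GM,GI,GN}, and recently for axisymmetric flows \cite{GLMZ}. We know of no earlier construction of three-dimensional Prandtl--Batchelor flows with a boundary layer and without a continuous symmetry. The purpose of this paper is to give one.

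Let $\T^2=(\R/2\pi\Z)^2$ and $\Omega=\T^2\times(0,\infty)$, with points $(x,y)$. Fix a horizontal unit vector $\be$, let $\be^\perp$ be its rotation by $\pi/2$, and let $\bn$ be the unit vector in the $y$ direction. Components of vectors always refer to the frame $(\be,\be^\perp,\bn)$. We write
\[
\p_s=\be\cdot\nabla_x,\quad \p_z=\be^\perp\cdot\nabla_x,\qquad k_s=k\cdot\be,\quad k_z=k\cdot\be^\perp\quad(k\in\Z^2).
\]
We consider the steady Navier--Stokes equations in $\Omega$,
\begin{equation}\label{ns}
\left\{
\begin{aligned}
&\bu^\e\cdot\nabla\bu^\e+\nabla p^\e-\e^2\Delta\bu^\e=0,\\
&\nabla\cdot\bu^\e=0,
\end{aligned}
\right.
\end{equation}
with the boundary condition
\begin{equation}\label{bc}
\bu^\e\big|_{y=0}=U_w(x)\,\be,\qquad U_w=\alpha+\eta f(x).
\end{equation}
Here $\e^2$ is the viscosity, $\alpha>0$, $f\in C^\infty(\T^2)$, and $\eta$ is a small number independent of $\e$. The velocity and the pressure are periodic in $x$. The velocity at $y=\infty$ is not prescribed: every horizontal uniform stream solves the Euler equations, and the viscosity has to choose one.

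We assume that $\be$ is Diophantine: for some $\gamma>0$ and $\tau\ge1$,
\begin{equation}\label{dc}
|k\cdot\be|\ge\gamma|k|^{-\tau}\qquad\text{for all }k\in\Z^2\setminus\{0\}.
\end{equation}
Almost every direction has this property. Each streamline on the wall is then dense in $\T^2$, and the Batchelor--Wood formula takes the form
\begin{equation}\label{bw}
A=\Big(\frac1{4\pi^2}\int_{\T^2}U_w(x)^2\,dx\Big)^{\frac12}.
\end{equation}
With $Y=y/\e$, the leading boundary layer is described by the Prandtl equations on $\T^2\times(0,\infty)$,
\begin{equation}\label{pr}
\left\{
\begin{aligned}
&U\p_sU+V\p_YU-\p_Y^2U=0,\qquad V=-\int_0^Y\p_sU\,dY',\\
&U\big|_{Y=0}=U_w,\qquad \lim_{Y\to\infty}U=A.
\end{aligned}
\right.
\end{equation}
Let $\cS$ be the space of smooth functions on $\T^2\times[0,\infty)$ which, with all their derivatives, decay faster than any power of the last variable.

The following is the main result.

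\begin{theorem}\label{main}
Let $\alpha>0$, $f\in C^\infty(\T^2)$, and let $\be$ satisfy \eqref{dc}. There are $\eta_0,\e_0,C>0$ with the following property. For $\eta\in(0,\eta_0)$ the problem \eqref{pr}, with $A$ given by \eqref{bw}, has a positive solution $U\in A+\cS$. For every $\e\in(0,\e_0)$ the problem \eqref{ns}--\eqref{bc} has a smooth solution such that
\begin{equation}\label{est}
\Big\|\bu^\e-U\Big(x,\frac y\e\Big)\be\Big\|_{L^\infty(\Omega)}\le C\eta\e .
\end{equation}
As $y\to\infty$, $\bu^\e$ converges uniformly to a constant $\bu^\e_\infty$, and $|\bu^\e_\infty-A\be|\le C\eta\e$.

Moreover, the Prandtl expansion of $\bu^\e$ is valid to every order, in the sense of \eqref{allorders} below, and for all $y_0>0$ and $N\in\mathbb N$,
\begin{equation}\label{vort}
\|\operatorname{curl}\bu^\e\|_{L^2(\T^2\times(y_0,\infty))}\le C(N,y_0)\,\e^N .
\end{equation}
\end{theorem}

The same method gives flows in a bounded domain.

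\begin{theorem}\label{channel}
Under the assumptions of Theorem \ref{main}, consider \eqref{ns} in $\T^2\times(0,2)$ with $\bu^\e=U_w\be$ on both walls. There are $\eta_0,\e_0,C>0$ such that for $\eta\in(0,\eta_0)$ and $\e\in(0,\e_0)$ there is a smooth solution with
\[
\Big\|\bu^\e-U\Big(x,\frac{\min(y,2-y)}\e\Big)\be\Big\|_{L^\infty}\le C\eta\e .
\]
\end{theorem}

The next statement shows that the speed \eqref{bw} is forced, and that some arithmetic condition on $\be$ is necessary.

\begin{proposition}\label{nec}
Let $\be$ be any horizontal unit vector, $A>0$, and let $U\in A+\cS$ be positive. Suppose that smooth solutions of \eqref{ns}--\eqref{bc} satisfy $\|\bu^\e-U(x,y/\e)\be\|_{L^\infty(\Omega)}=O(\e)$ along a sequence $\e\to0$. Then $U$ solves \eqref{pr}, $A$ is given by \eqref{bw}, and the Fourier coefficients of $U_w^2$ vanish at every $k\ne0$ with $k\cdot\be=0$.
\end{proposition}

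\begin{remark}
If the Fourier support of $f$ is not contained in a line, the solutions have no continuous symmetry. The equations \eqref{pr} contain no $z$ derivative, but the Navier--Stokes equations do not split into planar problems. The layer displaces the outer flow, and the resulting pressure drives a secondary flow of order $\e$.
\end{remark}

\begin{remark}
If $\be$ is rational, the streamlines on the wall are closed. By Proposition \ref{nec}, the conclusion of Theorem \ref{main} then fails unless $U_w^2$ has the same average on all of them. For example, if $\be=(1,0)$ and $f=\cos x_2$, then $(\alpha+\eta e^{-y}\cos x_2)\be$ is a solution for every $\e$. It is not uniform, and its speed at infinity is $\alpha$ rather than $A$.
\end{remark}

\begin{remark}
Small divisors occur throughout, but no value of the viscosity is excluded and no KAM iteration is used. The direction of the outer stream may depend on $\e$ and need not be Diophantine; Lemma \ref{weights}(c) shows that the viscosity compensates for this. For quasi-periodic flows near a constant velocity in domains without boundary, see \cite{BM,FM}.
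\end{remark}

\begin{remark}
Our results concern existence, and we do not claim that every steady solution behaves in this way. The proof uses that the wall velocity has a fixed direction, so that the secondary flow is $O(\e)$. It also uses that the outer flow has no shear. Thus it does not cover two walls with different values of $A$, or the external force allowed in \cite{FGLT2}.
\end{remark}

We outline the proof.

\smallskip
{\bf Step 1: Construction of the approximate solution.} We solve \eqref{pr} in von Mises variables, starting from the fixed point formulation of \cite{K,FGLT2}. The Fourier mode $k$ of the layer has thickness $|k_s|^{-1/2}$, which is unbounded. Condition \eqref{dc} converts tangential smoothness into decay in $Y$, as it does for the boundary layers of periodic homogenization \cite{GMa}. All outer correctors can be taken irrotational, so the outer expansion is an exact Navier--Stokes solution. This makes it easy to continue the expansion to any order.

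\smallskip
{\bf Step 2: Linear stability estimate.} Let $\bv=(v^1,v^2,v^3)$ be the error. The largest term in the linearized equations is $\e^{-1}v^3\p_YU$. In the plane, $\e^{-1}v^3$ is controlled in the layer by $\p_sv^1$, and this derivative is supplied by the positivity estimate of \cite{GN,FGLT2}. In three dimensions,
\[
\p_yv^3=-\p_sv^1-\p_zv^2,
\]
and only $\e\p_zv^2$ is controlled. This loss of $\e^{-1}$ is the lift-up effect \cite{La}. In addition, there is no Poincar\'e inequality for $\p_s$.

To recover the loss we split each Fourier mode of $\bv$ into its toroidal and poloidal parts, and multiply the second by
\[
M_k\approx1+\frac{|k|}{1+|k_s|+\e^2|k|^2}.
\]
This operation preserves incompressibility and the no-slip condition, and it commutes with the Oseen operator. The weight is large enough to control the lift-up term, and small enough that the reverse coupling stays bounded. Unequal weights on the velocity components are familiar from the study of Couette flow, see for example \cite{LK}. Here the base flow depends on $x$, so the weight has to be compatible with the interaction of different modes.

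The outer correctors have size $\e$, which is much larger than the viscosity. We control them through their oscillation: two modes that they couple cannot both be resonant. Coercivity of the Oseen operator comes from the Hilbert transform along the stream, a device introduced by Kaplan \cite{Ka} for parabolic equations.

\smallskip
{\bf Step 3: The nonlinear problem.} In ordinary norms the linear estimate loses a fixed power of $\e$. An approximate solution of high order makes up for it, and the contraction principle applies.

\smallskip
The three steps occupy Sections 2, 3 and 4. The Appendix treats the quasi-periodic heat equation and proves Proposition \ref{nec}.

\section{Construction of approximate solutions}

Replacing $(\bu^\e,p^\e,\e)$ by $(\bu^\e/A,\,p^\e/A^2,\,\e/\sqrt A)$, we assume in Sections 2--4 that
\[
A=1,\qquad 0<\e\le1,\qquad U_w-1=O(\eta)\ \text{in }C^\infty(\T^2).
\]
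A quantity is $O(\eta)$ in $\cS$, or in $C^\infty$, if each of its seminorms is at most a constant times $\eta$. Constants, including those implicit in $\lesssim$, may depend on $\be,\alpha,f$, on the seminorm and on the order of the expansion, but not on $\eta$ or $\e$. The threshold $\eta_0$ will be decreased only finitely many times. We write $\varphi_k$ for the Fourier coefficients of $\varphi$ in $x$, $\varphi_{\ne}=\varphi-\varphi_0$, and $\jp k=(1+|k|^2)^{1/2}$.

\subsection{Euler expansions}

We take the outer flow in the form
\begin{equation}\label{outer}
\bu_e=\be+\sum_{j\ge1}\e^j\big(\bc^{(j)}+\nabla\phi^{(j)}\big),\qquad p_e=-\tfrac12|\bu_e|^2 .
\end{equation}
The vectors $\bc^{(j)}=(c_s^{(j)},c_z^{(j)},0)$ are constant, and the functions $\phi^{(j)}$ are harmonic in $\Omega$ and have zero mean in $x$. Every truncation of $\bu_e$ is irrotational and divergence free. With its pressure $p_e$, it therefore solves \eqref{ns} exactly.

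\subsection{Prandtl expansions}

We add to \eqref{outer} the layer
\[
\bu_p=\sum_{j\ge0}\e^j\big(u_p^{(j)},\,w_p^{(j)},\,\e v_p^{(j+1)}\big)(x,Y),\qquad p_p=\sum_{j\ge2}\e^jp_p^{(j)}(x,Y),
\]
with all profiles in $\cS$ and $w_p^{(0)}=0$. We define
\begin{equation}\label{normal}
\begin{aligned}
v_p^{(j+1)}&=\int_Y^\infty\big(\p_su_p^{(j)}+\p_zw_p^{(j)}\big)\,dY',\\
\phi^{(j+1)}&=\sum_{k\ne0}|k|^{-1}\big(v_p^{(j+1)}\big)_k(0)\,e^{ik\cdot x}e^{-|k|y}.
\end{aligned}
\end{equation}
Then $\bu_p$ is divergence free. Since $v_p^{(j+1)}$ has zero mean, $\p_y\phi^{(j+1)}+v_p^{(j+1)}=0$ on the wall. The residual of $(\bu_e+\bu_p,\,p_e+p_p)$ in the momentum equation is
\begin{equation}\label{res}
\bR=(\bu_e+\bu_p)\cdot\nabla\bu_p+\bu_p\cdot\nabla\bu_e+\nabla p_p-\e^2\Delta\bu_p .
\end{equation}
We expand $\bu_e(x,\e Y)$ by Taylor's formula and collect powers of $\e$. No negative power occurs, because the normal velocities are $O(\e)$. Each term contains a layer profile, so all coefficients belong to $\cS$.

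\subsubsection{The leading order}

Put $U=1+u_p^{(0)}$ and $V=v_p^{(1)}-v_p^{(1)}|_{Y=0}$. At order $\e^0$ the second and third components of \eqref{res} vanish. The first component and \eqref{bc} give \eqref{pr}.

\subsubsection{The higher orders}

Introduce the operators
\[
\cL_1w=U\p_sw+V\p_Yw-\p_Y^2w,\qquad \cL_2u=\cL_1u+u\,\p_sU-\p_YU\int_0^Y\p_su\,dY'.
\]
Let $j\ge1$, and suppose that $\bc^{(i)},u_p^{(i)},w_p^{(i)}$ are known for $i<j$. By \eqref{normal}, so are $v_p^{(i)}$ and $\phi^{(i)}$ for $i\le j$.

For $j\ge2$, the third component of \eqref{res} at order $\e^{j-1}$ gives
\begin{equation}\label{hp}
\p_Yp_p^{(j)}=F^{(j)}_p,
\end{equation}
where $F_p^{(j)}\in\cS$ involves only known quantities. The second component at order $\e^j$, together with the boundary condition, gives
\begin{equation}\label{hw}
\cL_1\big(w_p^{(j)}+c_z^{(j)}\big)=F_w^{(j)},\qquad \big(w_p^{(j)}+c_z^{(j)}\big)\big|_{Y=0}=-\p_z\phi^{(j)}\big|_{y=0}.
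\end{equation}
Here $F_w^{(j)}\in\cS$ involves the known quantities and $p_p^{(j)}$. It does not involve $\bc^{(j)}$, $u_p^{(j)}$ or the normal velocity of order $j+1$, because $w_p^{(0)}=0$. Finally, the first component at order $\e^j$ gives
\begin{equation}\label{hu}
\cL_2\big(u_p^{(j)}+c_s^{(j)}\big)=F_u^{(j)},\qquad \big(u_p^{(j)}+c_s^{(j)}\big)\big|_{Y=0}=-\p_s\phi^{(j)}\big|_{y=0},
\end{equation}
where $F_u^{(j)}\in\cS$ involves in addition $w_p^{(j)}$ and $c_z^{(j)}$. To obtain \eqref{hu}, note that the terms of index $j+1$ enter only through
\[
\big(v_p^{(j+1)}+\p_y\phi^{(j+1)}|_{y=0}\big)\p_YU=-\p_YU\int_0^Y\big(\p_su_p^{(j)}+\p_zw_p^{(j)}\big)\,dY'.
\]
The unknowns of order $j$ are thus found in the order
\[
p_p^{(j)}\ \to\ (w_p^{(j)},c_z^{(j)})\ \to\ (u_p^{(j)},c_s^{(j)})\ \to\ (v_p^{(j+1)},\phi^{(j+1)}).
\]

\subsection{Solvability of the Prandtl equations}

We use the Banach algebra $\cA$, the seminorms $|\cdot|_{m,n}$ and the operators $T^\pm$ of Appendix A. The function $Z=T^\pm F$ solves $\p_sZ-\p_\psi^2Z=\p_sF$, with a homogeneous Dirichlet condition for $T^-$ and a homogeneous Neumann condition for $T^+$.

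\subsubsection{The nonlinear problem}

\begin{proposition}\label{prandtl}
For small $\eta$, the problem \eqref{pr} has a solution with $U-1=O(\eta)$ in $\cS$.
\end{proposition}

\begin{proof}
If $U>0$, introduce the von Mises variable $\psi=\int_0^YU\,dY'$ and write $U(x,Y)=q(x,\psi)$. In the variables $(x,\psi)$,
\begin{equation}\label{vm}
U\p_s+V\p_Y=q\,\p_s,\qquad \p_Y=q\,\p_\psi ,
\end{equation}
and hence
\begin{equation}\label{vm2}
U\p_sU+V\p_YU-\p_Y^2U=q\big(\p_sq-\tfrac12\p_\psi^2q^2\big).
\end{equation}
Put $Q=q^2-1$ and $H(Q)=(\sqrt{1+Q}-1)^2$, so that $2q=Q+2-H(Q)$. We have to solve
\[
\p_sQ-\p_\psi^2Q=\p_sH(Q),\qquad Q|_{\psi=0}=h:=U_w^2-1 .
\]
The mean of $h$ is zero by \eqref{bw}. With $\lambda_k$ as in Appendix A, it is therefore enough to solve
\begin{equation}\label{fix}
Q=Q^\flat+T^-H(Q),\qquad Q^\flat=\sum_{k\ne0}h_k\,e^{ik\cdot x-\lambda_k\psi}.
\end{equation}
By \eqref{lam}, $Q^\flat=O(\eta)$ in $\cS$.

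{\it Existence and tangential regularity.} The map $Q\mapsto H(Q)$ is holomorphic near $0$ in $\cA$ and vanishes to second order. The implicit function theorem gives a bounded holomorphic map $Q^\flat\mapsto Q$ on a fixed ball of $\cA$, which produces the unique small solution of \eqref{fix}. It commutes with complex conjugation and with translations in $x$. The translates of $Q^\flat$ depend smoothly on the translation parameter, as elements of $\cA$, and all their derivatives are $O(\eta)$. By the chain rule and Cauchy's estimates on a smaller fixed ball,
\[
|Q|_{m,0}+|H(Q)|_{m,0}\le C_m\eta\qquad\text{for every }m .
\]

{\it Decay.} Write $H(Q)=Q\,H_1(Q)$, where $\|H_1(Q)\|_\cA\le C\eta$. Let $\varpi=(1+\min(\psi,R))^n$. By \eqref{fix} and \eqref{wt},
\[
\sum_k\|\varpi Q_k\|_\infty\le C_n\eta+6C\eta\sum_k\|\varpi Q_k\|_\infty .
\]
The sum is finite, and $C$ does not depend on $n$ or $R$. We absorb the last term and let $R\to\infty$, which gives $|Q|_{0,n}\le C_n\eta$. Since $|Q|_{m,n}^2\le|Q|_{2m,0}|Q|_{0,2n}$, all the seminorms $|Q|_{m,n}$ are $O(\eta)$. The same follows for $q-1=Q/(1+q)$. The identities
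\[
\p_\psi^2Q=2\p_sq,\qquad \p_\psi Q=-\int_\psi^\infty\p_\psi^2Q\,d\psi'
\]
give the normal derivatives by induction. Thus $q-1=O(\eta)$ in $\cS$.

{\it Return to the variable $Y$.} Set $Y=\int_0^\psi q^{-1}d\psi'$. The function $Y-\psi$ and all its derivatives are $O(\eta)$. Hence $(x,\psi)\mapsto(x,Y)$ is a diffeomorphism, and composition with it or with its inverse preserves $\cS$. By \eqref{vm2}, $U(x,Y)=q(x,\psi)$ is the required solution.
\end{proof}

\subsubsection{The linearized problems}

\begin{proposition}\label{linpr}
Let $\eta$ be small, $i\in\{1,2\}$, $F\in\cS$ and $h\in C^\infty(\T^2)$. The problem $\cL_i\varphi=F$, $\varphi|_{Y=0}=h$ has a solution in $\R+\cS$. This solution is $O(\eta)$ if $F$ and $h$ are.
\end{proposition}

\begin{proof}
Subtracting $h(x)e^{-Y}$, we may assume that $h=0$. In von Mises variables put $G=F/q\in\cS$ and $a=1-1/q$. Then $a=O(\eta)$ in $\cS$.

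{\it The operator $\cL_1$.} By \eqref{vm} the equation is $\p_s\varphi-\p_\psi(q\p_\psi\varphi)=G$. Let $\widehat G=\int_\psi^\infty G\,d\psi'$. Lemma \ref{heat} provides $Z\in\cS$ with $Z=T^+(aZ-\widehat G/q)$, so that
\[
\p_s\frac{Z+\widehat G}q=\p_\psi^2Z,\qquad \p_\psi Z|_{\psi=0}=0 .
\]
Define $\varphi=\int_0^\psi(Z+\widehat G)q^{-1}d\psi'$. Then $\p_s\varphi=\p_\psi Z$ and $\p_\psi(q\p_\psi\varphi)=\p_\psi Z-G$, so $\varphi$ is a solution. Its limit as $\psi\to\infty$ is annihilated by $\p_s$, and is therefore constant.

{\it The operator $\cL_2$.} Let $\Phi=\int_0^Y\varphi\,dY'$. When $U$ varies in the direction $\varphi$, the variation of $q$ at fixed $\psi$ is $\varphi-\Phi\,\p_YU/U=U\p_Y(\Phi/U)$. The bracket in \eqref{vm2} vanishes identically. Linearizing that identity, we obtain
\[
\cL_2\varphi=q\Big(\p_s\frac Zq-\p_\psi^2Z\Big),\qquad Z=U^2\p_Y\frac\Phi U .
\]
We thus need $\p_sZ-\p_\psi^2Z=\p_s(aZ)+G$ and $Z|_{\psi=0}=0$. By \eqref{dc} we can write $G=G_0(\psi)+\p_s\widetilde G$ with $\widetilde G\in\cS$. Take $Z=\overline Z+\widetilde Z$, where
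\[
\overline Z=\int_0^\psi\!\!\int_{\psi'}^\infty G_0\,d\psi''d\psi'\in\R+\cS,\qquad \widetilde Z=T^-\big(a\widetilde Z+a\overline Z+\widetilde G\big).
\]
The second equation has a solution in $\cS$ by Lemma \ref{heat}. Then
\[
\varphi=\frac ZU+\p_YU\int_0^Y\frac Z{U^2}\,dY'
\]
belongs to $\R+\cS$ and solves the problem. In both cases the bounds follow from the formulas and from Lemma \ref{heat}.
\end{proof}

\subsection{Approximate solutions}

\begin{proposition}\label{app}
Let $\eta$ be small. For every $N\ge2$ there is a smooth divergence-free field
\begin{equation}\label{form}
\bu^{a,N}=\bc+\e\,\bb(x,y)+\big(a^1,\,\e a^2,\,\e a^3\big)\Big(x,\frac y\e\Big)
\end{equation}
satisfying \eqref{bc}, with the following properties. The vector $\bc$ is constant and horizontal, $\bb$ is the gradient of a harmonic function, $\bb_0=0$, and
\[
|\bc-\be|+\|a^1-(U-1)\|_\infty\lesssim\eta\e .
\]
For every $n$ and all $m\in\Z^2$,
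\begin{equation}\label{coef}
\begin{aligned}
|\bb_m|+|\p_y\bb_m|&\le C_n\eta\jp m^{-n}e^{-y},\\
|a^i_m|+|\p_Ya^i_m|&\le C_n\eta\jp m^{-n}(1+Y)^{-n}.
\end{aligned}
\end{equation}
With a suitable pressure, the residual $\bR^N$ of $\bu^{a,N}$ in \eqref{ns} satisfies
\begin{equation}\label{resest}
|\p_x^\beta\bR^N|\le C_{\beta,n}\,\eta\,\e^N(1+y/\e)^{-n}.
\end{equation}
\end{proposition}

\begin{proof}
Start from Proposition \ref{prandtl}. For $j=1,\dots,N$, solve \eqref{hp} by integration from infinity (when $j\ge2$), and then \eqref{hw} and \eqref{hu} by Proposition \ref{linpr}. The limits at $Y=\infty$ of these two solutions define $\bc^{(j)}$. By induction all the terms are $O(\eta)$.

The last potential $\phi^{(N+1)}$ leaves a tangential slip on the wall. To remove it, set $\bc^{(N+1)}=0$ and
\[
\big(u_p^{(N+1)},w_p^{(N+1)}\big)=-(1-Y)e^{-Y}\,(\p_s,\p_z)\phi^{(N+1)}\big|_{y=0}.
\]
Since $\int_0^\infty(1-Y)e^{-Y}dY=0$, formula \eqref{normal} gives $v_p^{(N+2)}|_{Y=0}=0$ and $\phi^{(N+2)}=0$. Take all later terms to be zero. The sum $\bu^{a,N}=\bu_e+\bu_p$ is divergence free, satisfies \eqref{bc} exactly, and has the form \eqref{form} with the stated bounds.

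The coefficients of $\e^0,\dots,\e^{N-1}$ in \eqref{res} vanish by construction. The Taylor remainders of $\bu_e$ grow polynomially in $Y$, and each of them is multiplied by a profile which is $O(\eta)$ in $\cS$. This proves \eqref{resest}.
\end{proof}

\section{Linear stability estimates of error equations}

\subsection{Error equations}

We take $N=10$ in Proposition \ref{app} and write $\bu^{a,10}=\bc+\ba$. We assume $\eta$ so small that $|\bc-\be|\le\e$. The error $\bv=\bu^\e-\bu^{a,10}$ has to solve
\begin{equation}\label{lin}
\left\{
\begin{aligned}
&\bc\cdot\nabla\bv-\e^2\Delta\bv+\ba\cdot\nabla\bv+\bv\cdot\nabla\ba+\nabla p=\nabla\cdot\bF,\\
&\nabla\cdot\bv=0,\qquad \bv|_{y=0}=0,
\end{aligned}
\right.
\end{equation}
where $(\nabla\cdot\bF)^i=\sum_j\p_jF^{ij}$ and $\bF=-\bF^{10}-\bN(\bv,\bv)$, with
\begin{equation}\label{tensors}
\bF^N=-\Big(\int_y^\infty\bR^N\,dy'\Big)\otimes\bn,\qquad \bN(\bv,\bv')=\bv\otimes\bv'-\bv_0\otimes\bv'_0 .
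\end{equation}
The term subtracted in $\bN$ has zero divergence, because the mean $\bv_0(y)$ is horizontal. In this section $\bF$ is a given tensor.

Let $\|\cdot\|$ be the norm of $L^2(0,\infty)$. Let $\cH=L^2_yH^2_x$, with the scalar product
\[
(\varphi,\tilde\varphi)_\cH=\sum_k\jp k^4\int_0^\infty\varphi_k\,\overline{\tilde\varphi_k}\,dy .
\]
Let $X$ be the space of real divergence-free fields $\bv$ with $\nabla\bv\in\cH$ and $\bv|_{y=0}=0$. Smooth compactly supported fields are dense in $X$, as one checks on each Fourier mode. We put
\[
\sigma_k=|\bc\cdot k|+\e^2|k|^2,\qquad [\bv]_k^2=\sigma_k\|\bv_k\|^2+\e^2\|\p_y\bv_k\|^2,\qquad \|\bv\|_X^2=\sum_k\jp k^4[\bv]_k^2 ,
\]
where the first term of $[\bv]_0^2$ is omitted. Since $\e\|\nabla\bv\|_\cH\le\|\bv\|_X\lesssim\|\nabla\bv\|_\cH$, $X$ is a Hilbert space. We also use two norms that do not depend on $\e$:
\[
\|\bv\|_\cY=\|\nabla\bv\|_\cH+\|\p_y\bv_0\|_{L^1},\qquad \|\bF\|_\cZ=\|\bF\|_\cH+\|(F^{13}_0,F^{23}_0)\|_{L^1}.
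\]

\subsection{Linear stability estimate}

\begin{proposition}\label{stab}
There is $\eta_0>0$ such that, for $\eta\in(0,\eta_0)$, $\e\in(0,1]$ and $\|\bF\|_\cZ<\infty$, the problem \eqref{lin} has a unique solution $\bv\in X$, and
\begin{equation}\label{stabest}
\|\bv\|_\cY\le C\e^{-5}\|\bF\|_\cZ .
\end{equation}
\end{proposition}

By de Rham's theorem and density, $\bv\in X$ solves \eqref{lin} with some periodic pressure if and only if
\begin{equation}\label{weak}
B_0(\bv,\tilde\bv)+B_1(\bv,\tilde\bv)=-(\bF,\nabla\tilde\bv)_\cH\qquad\text{for all }\tilde\bv\in X,
\end{equation}
where
\begin{align*}
B_0(\bv,\tilde\bv)&=\sum_k\jp k^4\int_0^\infty\Big((i\bc\cdot k+\e^2|k|^2)\,\bv_k\cdot\overline{\tilde\bv_k}+\e^2\p_y\bv_k\cdot\overline{\p_y\tilde\bv_k}\Big)dy,\\
B_1(\bv,\tilde\bv)&=(\ba\cdot\nabla\bv+\bv\cdot\nabla\ba,\ \tilde\bv)_\cH .
\end{align*}
We shall conjugate these forms so that $B_0$ is unchanged and $B_1$ is $O(\eta)$, uniformly in $\e$.

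\subsubsection{The weight}

Set
\[
\kappa_k=1+\sigma_k,\qquad M_k=1+\frac{|k|}{\kappa_k}.
\]

\begin{lemma}\label{weights}
Let $k,l\in\Z^2$ and $m=l-k$. Then
\begin{itemize}
\item[(a)] $|k_s|+\e|k|\lesssim\kappa_k$, \ $|k|\le\kappa_kM_k$, \ $|k_s|M_k\lesssim|k|$, \ and \ $M_k\lesssim\min(\jp k,\e^{-1})$;
\item[(b)] $\kappa_l\lesssim\jp m^2\kappa_k$ and $M_l\lesssim\jp m^3M_k$;
\item[(c)] $\sigma_k+\sigma_l\gtrsim|m|^{-2\tau}$ if $m\ne0$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $|k_s|\le|\bc\cdot k|+\e|k|$ and $2\e|k|\le1+\e^2|k|^2$. This gives the first inequality in (a), and the others follow from it and from the definition of $M_k$.

Next, $\sigma$ is even and $\sigma_{k+m}\le2\sigma_k+2\sigma_m$. Since $\sigma_m\lesssim\jp m^2$, we obtain the first inequality in (b). Using it with $k$ and $l$ exchanged, together with $|l|\le|k|+|m|$, we obtain the second.

For (c), we have $\sigma_m\le2\sigma_k+2\sigma_l$, so it suffices to bound $\sigma_m$ from below. If $\e|m|\le\frac\gamma2|m|^{-\tau}$, then \eqref{dc} gives $|\bc\cdot m|\ge\frac\gamma2|m|^{-\tau}$. Otherwise $\e^2|m|^2\ge\frac{\gamma^2}4|m|^{-2\tau}$.
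\end{proof}

For $k\ne0$ let $\Pi_k$ be the orthogonal projection onto the vector $(-k_z,k_s,0)$, and let $\Pi_0=I$. The toroidal part $\Pi_k\bv_ke^{ik\cdot x}$ of a mode of $\bv\in X$ is divergence free, and hence so is the poloidal part $(I-\Pi_k)\bv_ke^{ik\cdot x}$. Define
\[
(\Lambda\bv)_k=\Pi_k\bv_k+M_k(I-\Pi_k)\bv_k .
\]
On each mode, $\Lambda$ is a real symmetric matrix which is even in $k$ and independent of $y$. It is therefore an isomorphism of $X$, and
\begin{equation}\label{conj}
\|\Lambda^{-1}\|_{X\to X}\le1,\qquad\|\Lambda\|_{X\to X}\lesssim\e^{-1},\qquad B_0(\Lambda^{-1}\bg,\Lambda\tilde\bg)=B_0(\bg,\tilde\bg).
\end{equation}

For $k\neq0$, the second component of $\Pi_k\xi$ and the first component of $(I-\Pi_k)\xi$ are bounded by $|k_s||\xi|/|k|\lesssim|\xi|/M_k$. Consequently, if $\bv=\Lambda^{-1}\bg$ and $\tilde\bv=\Lambda\tilde\bg$, then for every $y$,
\begin{equation}\label{comp}
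\begin{aligned}
|v^1_k|+M_k\big(|v^2_k|+|v^3_k|\big)&\lesssim|\bg_k|,\\
|\tilde v^1_l|+M_l^{-1}\big(|\tilde v^2_l|+|\tilde v^3_l|\big)&\lesssim|\tilde\bg_l| .
\end{aligned}
\end{equation}
The same inequalities hold for the $y$ derivatives.

\subsubsection{Estimate of the Prandtl and Euler terms}

The following lemma is the main estimate of the paper.

\begin{lemma}\label{key}
For all $\bg,\tilde\bg\in X$ and $\e\in(0,1]$,
\[
|B_1(\Lambda^{-1}\bg,\Lambda\tilde\bg)|\le C\eta\,\|\bg\|_X\|\tilde\bg\|_X .
\]
\end{lemma}

\begin{proof}
Put $\bv=\Lambda^{-1}\bg$ and $\tilde\bv=\Lambda\tilde\bg$. We have $B_1(\bv,\tilde\bv)=\sum_{k,l}\jp l^4I_{k,l}$, where $I_{k,l}$ is the integral over $y$ of the terms that contain $\bv_k$, $\tilde\bv_l$ and $\ba_m$, with $m=l-k$. Fix an integer $n\ge9+\tau$ in \eqref{coef} and put $E_m=\eta\jp m^{-n}$. We claim that
\begin{equation}\label{claim}
|I_{k,l}|\lesssim E_m\jp m^{4+\tau}\,[\bg]_k\,[\tilde\bg]_l .
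\end{equation}
Since $\jp l^4\lesssim\jp m^2\jp k^2\jp l^2$ and $\sum_m\jp m^{-3}<\infty$, the lemma follows from \eqref{claim} by Young's inequality.

Let $\rho=(1+y/\e)^{-1}$. Hardy's inequality gives $\|\rho\bg_k\|\le2\e\|\p_y\bg_k\|$ and $\|e^{-y}\bg_k\|\le2\|\p_y\bg_k\|$. Therefore
\begin{equation}\label{hardy}
\kappa_k^{1/2}\|\rho\,\bg_k\|+\e\|\p_y\bg_k\|+\e\jp k\|e^{-y}\bg_k\|\lesssim[\bg]_k ,
\end{equation}
and likewise for $\tilde\bg$. According to \eqref{form}, $\ba$ is the sum of the layer $(a^1,\e a^2,\e a^3)$ and the outer part $\e\bb$. This splits $I_{k,l}$ into four terms.

\smallskip
{\bf 1) Transport by the layer.} This term is
\[
\sum_{j=1}^3\int_0^\infty\big(ik_sa^1_mv^j_k+i\e k_za^2_mv^j_k+\e a^3_m\p_yv^j_k\big)\overline{\tilde v^j_l}\,dy .
\]
It couples equal components, so the weights in \eqref{comp} contribute either $1$ or $M_l/M_k\lesssim\jp m^3$. By Lemma \ref{weights} and \eqref{hardy}, it is bounded by a constant times
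\begin{align*}
E_m\jp m^3\big(\kappa_k\|\rho\bg_k\|+\e\|\p_y\bg_k\|\big)\|\rho\tilde\bg_l\|
&\lesssim E_m\jp m^3\Big(\frac{\kappa_k}{\kappa_l}\Big)^{1/2}[\bg]_k[\tilde\bg]_l\\
&\lesssim E_m\jp m^4[\bg]_k[\tilde\bg]_l .
\end{align*}

\smallskip
{\bf 2) Stretching by the layer.} For $j=1,2,3$,
\[
\bv\cdot\nabla\big(a^j(x,y/\e)\big)=v^1\p_sa^j+v^2\p_za^j+\e^{-1}v^3\p_Ya^j .
\]
These three expressions are tested against $\tilde v^1$, $\e\tilde v^2$ and $\e\tilde v^3$. Because $\e M_l\lesssim1$, \eqref{comp} gives
\[
|\tilde v^1_l|+\e|\tilde v^2_l|+\e|\tilde v^3_l|\lesssim|\tilde\bg_l| .
\]
The term is thus bounded by a constant times
\begin{equation}\label{stretch}
E_m\jp m\big(\|\rho\bg_k\|+\e^{-1}\|\rho^3v^3_k\|\big)\|\rho\tilde\bg_l\| .
\end{equation}
It remains to estimate $v^3_k$, and this is where the weight is needed. By incompressibility, Lemma \ref{weights}(a) and \eqref{comp},
\[
|\p_yv^3_k|\le|k_s||v^1_k|+|k_z||v^2_k|\lesssim\kappa_k\big(|v^1_k|+M_k|v^2_k|\big)\lesssim\kappa_k|\bg_k| .
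\]
Integrating from the wall, we find
\[
|v^3_k(y)|\lesssim\kappa_k\|\rho\bg_k\|\Big(\int_0^y\rho^{-2}dy'\Big)^{1/2}\le\kappa_k\|\rho\bg_k\|\,\e^{1/2}\rho(y)^{-3/2}.
\]
Since $\|\rho^{3/2}\|\le\e^{1/2}$, it follows that $\e^{-1}\|\rho^3v^3_k\|\lesssim\kappa_k\|\rho\bg_k\|$. As in 1), the quantity \eqref{stretch} is then at most $CE_m\jp m^2[\bg]_k[\tilde\bg]_l$.

\smallskip
In the two remaining terms $m\ne0$, because $\bb_0=0$. By Lemma \ref{weights}(c), at least one of the inequalities
\begin{equation}\label{alt}
\|\tilde\bg_l\|\lesssim\jp m^\tau[\tilde\bg]_l,\qquad \|\bg_k\|\lesssim\jp m^\tau[\bg]_k
\end{equation}
holds.

\smallskip
{\bf 3) Transport by the outer flow.} The term $\e\bb\cdot\nabla\bv$ again couples equal components. It contributes at most a constant times
\[
E_m\jp m^3\,\e\big(|k|\|e^{-y}\bg_k\|+\|\p_y\bg_k\|\big)\|\tilde\bg_l\|\lesssim E_m\jp m^3[\bg]_k\|\tilde\bg_l\| .
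\]
This suffices if the first inequality in \eqref{alt} holds. If the second holds, we integrate by parts. The field $\bb_me^{im\cdot x}$ is divergence free and there are no boundary terms, so the derivative falls on $\tilde\bv$. The resulting bound is $CE_m\jp m^3\|\bg_k\|[\tilde\bg]_l$. In both cases we obtain $CE_m\jp m^{3+\tau}[\bg]_k[\tilde\bg]_l$.

\smallskip
{\bf 4) Stretching by the outer flow.} We have $|\bv_k|\le|\bg_k|$ and $|\tilde\bv_l|\le M_l|\tilde\bg_l|$, and $M_l\lesssim\jp m\min(\jp k,\jp l)$. So $\e\bv\cdot\nabla\bb$ contributes at most a constant times
\[
E_m\jp m^2\,\e\min(\jp k,\jp l)\int_0^\infty e^{-y}|\bg_k||\tilde\bg_l|\,dy .
\]
We estimate one factor by \eqref{alt}. The other factor, together with $\e\min(\jp k,\jp l)e^{-y}$, is estimated by \eqref{hardy}. The result is $CE_m\jp m^{2+\tau}[\bg]_k[\tilde\bg]_l$.

\smallskip
The four bounds prove \eqref{claim}.
\end{proof}

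\subsubsection{Positivity estimate and proof of Proposition \ref{stab}}

Define
\[
(J\bg)_k=\big(1+i\operatorname{sgn}(\bc\cdot k)\big)\bg_k .
\]
Then $J$ is an isomorphism of $X$ of norm at most $\sqrt2$. The form $B_0$ is real on $X$. Taking the real part of each of its terms gives
\begin{equation}\label{pos}
B_0(\bg,J\bg)=\|\bg\|_X^2 .
\end{equation}
By \eqref{conj}, \eqref{pos} and Lemma \ref{key}, the form
\[
\mathfrak b(\bg,\tilde\bg)=(B_0+B_1)(\Lambda^{-1}\bg,\Lambda J\tilde\bg)
\]
is bounded on $X$, and $\mathfrak b(\bg,\bg)\ge\frac12\|\bg\|_X^2$ if $\eta_0$ is small. Moreover,
\[
|(\bF,\nabla\Lambda J\tilde\bg)_\cH|\le\e^{-1}\|\bF\|_\cH\|\Lambda J\tilde\bg\|_X\lesssim\e^{-2}\|\bF\|_\cH\|\tilde\bg\|_X .
\]
The Lax--Milgram theorem shows that \eqref{weak} has a unique solution $\bv=\Lambda^{-1}\bg$, and that
\begin{equation}\label{grad}
\|\nabla\bv\|_\cH\le\e^{-1}\|\bg\|_X\lesssim\e^{-3}\|\bF\|_\cH .
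\end{equation}

It remains to estimate the mean. Average the horizontal components of \eqref{lin} in $x$ and integrate once in $y$. For $j=1,2$ this gives
\[
\e^2\p_yv^j_0=\big((\ba\cdot\bn)\,v^j+v^3\,\ba^j\big)_0-F^{j3}_0 ,
\]
where $\ba^j$ is the $j$th component of $\ba$. The constant of integration is zero because every term is in $L^2(0,\infty)$. Both $\ba\cdot\bn$ and $v^3$ have zero mean, so only $\bv_{\ne}$ enters the right-hand side. Since $\|\ba\|_{L^2(\Omega)}\lesssim1$ and $\|\bv_{\ne}\|_\cH\le\|\nabla\bv\|_\cH$, we get
\[
\e^2\|\p_y\bv_0\|_{L^1}\lesssim\|\nabla\bv\|_\cH+\|\bF\|_\cZ .
\]
Together with \eqref{grad}, this proves \eqref{stabest}. \qed

\section{Existence for the error equations}

\subsection{The nonlinear term}

Let $\cY$ be the Banach space of all $\bv\in X$ with $\|\bv\|_\cY<\infty$.

\begin{lemma}\label{nl}
Every $\bv\in\cY$ converges uniformly to a constant as $y\to\infty$. For $\bv,\bv'\in\cY$,
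\[
\|\bv\|_{L^\infty(\Omega)}\lesssim\|\bv\|_\cY,\qquad \|\bN(\bv,\bv')\|_\cZ\lesssim\|\bv\|_\cY\|\bv'\|_\cY .
\]
\end{lemma}

\begin{proof}
The function $\bv_{\ne}$ belongs to $H^1(0,\infty;H^2(\T^2))$, with norm at most $C\|\bv\|_\cY$. It is therefore bounded with values in $H^2(\T^2)\subset L^\infty$, and tends to zero in that space. The mean $\bv_0$ vanishes at $y=0$ and has an integrable derivative. This proves the statements about $\bv$.

Next, $\bN(\bv,\bv')=\bv_{\ne}\otimes\bv'+\bv_0\otimes\bv'_{\ne}$, and $H^2(\T^2)$ is an algebra. This gives the bound in $\cH$. Since the third component of $\bv'$ has zero mean, the entries $N^{j3}_0$ are means of products of $\bv_{\ne}$ and $\bv'_{\ne}$. They are bounded in $L^1$ by the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $S$ be the solution operator of Proposition \ref{stab}. The error equation is
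\begin{equation}\label{fp}
\bv=-S\big(\bF^{10}+\bN(\bv,\bv)\big).
\end{equation}
By \eqref{resest} and \eqref{tensors}, $\|\bF^N\|_\cZ\le C_N\eta\e^N$. Hence $\|S\bF^{10}\|_\cY\le C_0\eta\e^5$. On the ball $\|\bv\|_\cY\le2C_0\eta\e^5$, the right-hand side of \eqref{fp} has Lipschitz constant at most $C\eta$, by \eqref{stabest} and Lemma \ref{nl}. For small $\eta_0$ it is a contraction of this ball into itself. Let $\bv$ be its fixed point, and put $\bu^\e=\bu^{a,10}+\bv$.

The field $\bu^\e$ is a bounded weak solution of \eqref{ns}--\eqref{bc}. It is smooth up to the wall by the regularity theory for the steady Navier--Stokes equations \cite[Chapter IX]{G}. Estimate \eqref{est} and the statement about $\bu^\e_\infty$ follow from Proposition \ref{app} and Lemma \ref{nl}.

We next show that, for every $N\ge2$,
\begin{equation}\label{allorders}
\|\bu^\e-\bu^{a,N}\|_{L^\infty(\Omega)}+\|\nabla(\bu^\e-\bu^{a,N})\|_{L^2(\Omega)}\le C_N\e^N .
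\end{equation}
If $N'>N$, the difference $\bu^{a,N'}-\bu^{a,N}$ vanishes on the wall and consists of terms of order $\e^{N+1}$ or higher. Thus
\begin{equation}\label{diff}
\|\bu^{a,N'}-\bu^{a,N}\|_\cY\le C_{N'}\e^N .
\end{equation}
Take $N'=N+10$ and $\bv^*=\bu^{a,N'}-\bu^{a,10}$. By the uniqueness in Proposition \ref{stab},
\[
\bv^*=-S\big(\bF^{10}-\bF^{N'}+\bN(\bv^*,\bv^*)\big).
\]
We subtract this from \eqref{fp} and use $\|\bv^*\|_\cY\le C_{N'}\e^{10}$ to obtain
\[
\|\bv-\bv^*\|_\cY\le C_{N'}\e^{N'-5}+\big(C\eta+C_{N'}\e^5\big)\|\bv-\bv^*\|_\cY ,
\]
where $C$ does not depend on $N$. If $\e$ is small in terms of $N$, this gives $\|\bu^\e-\bu^{a,N'}\|_\cY\le C_{N'}\e^{N}$. For the remaining values of $\e$ the same bound holds with a larger constant. Now \eqref{diff} and Lemma \ref{nl} give \eqref{allorders}.

Finally, the outer part of $\bu^{a,N}$ is irrotational, and its layer profiles belong to $\cS$. So \eqref{vort} follows from \eqref{allorders}. \qed

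\subsection{Proof of Theorem \ref{channel}}

We look for a solution whose horizontal components are even about $y=1$ and whose normal component is odd, and we work on $0<y<1$.

In \eqref{normal}, replace $e^{-|k|y}$ by $\cosh(|k|(1-y))/\sinh|k|$. The normal derivative on the wall is unchanged, and the outer flow has the required symmetry. The profiles are constructed as before. Let $\chi(y)$ be a smooth function equal to $1$ for $y\le\frac14$ and to $0$ for $y\ge\frac12$. Writing $\bu_p=(\bu_p^h,u_p^3)$, with $\bu_p^h$ horizontal, replace $\bu_p$ and $p_p$ by
\[
\Big(\chi\bu_p^h-\chi'\int_y^\infty\bu_p^h\,dy',\ \chi u_p^3\Big)\qquad\text{and}\qquad\chi p_p .
\]
The new field is divergence free by \eqref{normal}. The change is supported in $y\ge\frac14$ and is $O(\eta\e^n)$, with all its derivatives, for every $n$. Hence Proposition \ref{app} holds on $0<y<1$, and the residual vanishes for $y\ge\frac12$.

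Let $X$ now consist of the divergence-free fields on $\T^2\times(0,1)$ with gradient in $L^2_yH^2_x$ which vanish at $y=0$ and have zero normal component at $y=1$. The operators $\Lambda$ and $J$ preserve this space. The proof of Lemma \ref{key} uses Hardy's inequality at $y=0$ and one integration by parts, in which no term arises at $y=1$ because $\bb\cdot\bn=0$ there. So \eqref{grad} holds. It implies \eqref{stabest} directly, since the interval is bounded. The contraction argument then yields a solution of the weak problem on $\T^2\times(0,1)$.

The reflection of this solution satisfies the weak form of \eqref{ns} in the channel for test fields with the same symmetry. For test fields with the opposite symmetry, the weak form holds by parity. The reflected field is thus a solution, it is smooth, and it satisfies the stated estimate. \qed

\section{Appendix}

{\bf Appendix A: The quasi-periodic heat equation.}

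For $\varphi=\sum_k\varphi_k(\psi)e^{ik\cdot x}$, with each $\varphi_k$ continuous on $[0,\infty)$, put
\[
|\varphi|_{m,n}=\sum_k\jp k^m\|(1+\psi)^n\varphi_k\|_\infty,\qquad\|\varphi\|_\cA=|\varphi|_{0,0}.
\]
The functions with $\|\varphi\|_\cA<\infty$ form a Banach algebra $\cA$. For $k\ne0$, let $\lambda_k$ be the square root of $ik_s$ with positive real part. By \eqref{dc},
\begin{equation}\label{lam}
\operatorname{Re}\lambda_k=|\lambda_k|/\sqrt2\gtrsim|k|^{-\tau/2}.
\end{equation}
Define $(T^\pm F)_0=0$ and, for $k\ne0$,
\[
(T^\pm F)_k(\psi)=\frac{\lambda_k}2\int_0^\infty\big(e^{-\lambda_k|\psi-\psi'|}\pm e^{-\lambda_k(\psi+\psi')}\big)F_k(\psi')\,d\psi' .
\]
Then $Z=T^\pm F$ solves $\p_sZ-\p_\psi^2Z=\p_sF$. At $\psi=0$ it satisfies $Z=0$ for the minus sign and $\p_\psi Z=0$ for the plus sign. The operators $T^\pm$ preserve real functions and commute with translations in $x$.

\begin{lemma}\label{heat}
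The operators $T^\pm$ have norm at most $3$ on $\cA$. If $\varpi=(1+\min(\psi,R))^n$, then, uniformly in $R>0$,
\begin{equation}\label{wt}
\|\varpi(T^\pm F)_k\|_\infty\le6\|\varpi F_k\|_\infty+C_n|k|^{n\tau/2}\|F_k\|_\infty .
\end{equation}
If $a,G\in\cS$ and $\|a\|_\cA\le\frac16$, the equation $Z=T^\pm(aZ+G)$ has a solution $Z\in\cS$. This solution is $O(\eta)$ if $a$ and $G$ are.
\end{lemma}

\begin{proof}
The kernel is bounded by $|\lambda_k|e^{-\operatorname{Re}\lambda_k|\psi-\psi'|}$, whose integral is at most $2\sqrt2$. This gives the first assertion. Inequality \eqref{wt} follows from \eqref{lam} and from
\[
\varpi(\psi)\le2\varpi(\psi')+C_n|\psi-\psi'|^n .
\]

The equation for $Z$ is solved in $\cA$ by a Neumann series. The translates of $a$ and $G$ depend smoothly on the translation parameter, as elements of $\cA$, and hence so do those of $Z$. Differentiating the equation, we get
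\[
\|\p_x^\beta Z\|_\cA\le6\|\p_x^\beta G\|_\cA+C_\beta\sum_{\beta'<\beta}\|\p_x^{\beta-\beta'}a\|_\cA\|\p_x^{\beta'}Z\|_\cA .
\]
This bounds $|Z|_{m,0}$ for all $m$. Since $a,G\in\cS$, it also bounds $|aZ+G|_{m,n}$ for all $m$ and $n$. Letting $R\to\infty$ in \eqref{wt}, we bound $|Z|_{m,n}$. The normal derivatives follow by induction from $\p_\psi^2Z=\p_s(Z-aZ-G)$ and $\p_\psi Z=-\int_\psi^\infty\p_\psi^2Z\,d\psi'$. All these bounds are linear in $G$.
\end{proof}

\medskip
{\bf Appendix B: The Batchelor--Wood formula on a torus.}

We prove Proposition \ref{nec}. Write $\bu^\e=(u^\e,w^\e,v^\e)$ and regard the components as functions of $(x,Y)$. By assumption $u^\e\to U$ and $w^\e\to0$ uniformly, and in particular $U|_{Y=0}=U_w$. Also $v^\e/\e$ is bounded, so a subsequence converges weakly-$*$ to some $V$. For smooth $\chi$ with compact support in $\T^2\times[0,\infty)$, incompressibility and \eqref{bc} give
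\[
\iint\Big(u^\e\p_s\chi+w^\e\p_z\chi+\frac{v^\e}\e\p_Y\chi\Big)dx\,dY=0 .
\]
In the limit we find $V=-\int_0^Y\p_sU\,dY'$.

Now let $\chi$ be supported in $Y>0$, and test \eqref{ns} with the divergence-free field $(\p_Y\chi,0,-\e\p_s\chi)(x,y/\e)$. Passing to the limit, we obtain
\[
\iint\big(U^2\p_s\p_Y\chi+UV\p_Y^2\chi+U\p_Y^3\chi\big)dx\,dY=0 .
\]
Thus $U\p_sU+V\p_YU-\p_Y^2U$ does not depend on $Y$. It tends to zero as $Y\to\infty$, so $U$ solves \eqref{pr}.

By \eqref{vm2}, $2\p_sq=\p_\psi^2q^2$. If $k\cdot\be=0$, the Fourier coefficient $(q^2)_k$ is therefore an affine function of $\psi$. It is bounded, and hence constant. Its value at $\psi=0$ is $(U_w^2)_k$. Its limit at infinity is $A^2$ if $k=0$, and zero otherwise. This proves the proposition. \qed

\end{document}
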